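# A short predicative proof that locally compact locales are the coalgebras of the double powerlocale

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kawai proved that locally compact locales are the coalgebras of the double powerlocale on proximity posets, and that they have finitary presentations equivalent to locally compact formal topologies. He proved parallel results for continuous lattices. We give a short, self-contained proof of these equivalences that is constructive, predicative and choice-free. The key observation is that the relation liftings defining the powerlocales are homomorphic extensions along free algebras.

## 1. The theorem and what is new

We use the following categories.

- $\mathsf{ContLat}$: continuous lattices and maps preserving all joins.
- $\mathsf{ContFrm}$: continuous frames and frame homomorphisms. Its opposite is the category of locally compact locales.
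- $\mathsf{ContMeet}$: continuous domains with finite meets, and maps preserving directed joins and finite meets.

Let $\mathrm{P_L}$, $\mathrm{P_U}$ and $\mathrm{P_UP_L}$ be the lower, upper and double powerlocale comonads on the category $\mathsf{PxPos}$ of proximity posets.

**Theorem** (Kawai [K, §§3.3–3.6, 4.3–4.5]). *There are equivalences of categories*

$$
\begin{aligned}
&\text{(A)}&\mathsf{coAlg}(\mathrm{P_UP_L})&\simeq\mathsf{ContFrm}^{op}\simeq\mathsf{LSPxJLat}\simeq\mathsf{LSContFCov}\simeq\mathsf{LKFTop},\\
&\text{(B)}&\mathsf{coAlg}(\mathrm{P_L})&\simeq\mathsf{ContLat}^{op}\simeq\mathsf{SPxJLat}\simeq\mathsf{SContFCov}\simeq\mathsf{ContBCov},\\
&\text{(C)}&\mathsf{coAlg}(\mathrm{P_U})&\simeq\mathsf{ContMeet}^{op}.
\end{aligned}
$$

The last three categories in (B) consist of strong proximity join-semilattices, strong continuous finitary covers and continuous basic covers. Those in (A) consist of the localized versions of the first two, and of locally compact formal topologies. All definitions are recalled below.

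**Previous work.** The coalgebraic statements were conjectured for information systems by Vickers [V1, §5.1]. To my knowledge, Kawai's is the only published proof of the theorem.

Several related results are known:

- Schalk [S] described the algebras of the lower and upper powerdomains classically.
- Heckmann [H] showed that the two constructions commute on dcpos and compose to the free frame.
- Abramsky and Jung [AJ, §6.1] built free algebras over continuous domains from bases of terms. Varieties of dcpo-algebras are monadic [ADV].
- The double powerlocale is related to double exponentiation [V2], whose algebras were studied by Taylor [Ta].
- Hou and Li [HL] show that the algebras of a composite power monad on well-filtered dcpos are frames. Townsend [To] gives a related presentation of continuous frames.

The first three items offer a classical route to the algebras of the abstract free-frame monad. That route imports those theorems. It also leaves open the tasks of identifying this monad with Kawai's relational comonad and of making the argument predicative.

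**What is new.** The contribution is the proof. It takes the free-algebra viewpoint of [H, AJ], but assumes none of the results above and no lemma of [K]. Its main step, Lemma 3, gives both the universal property and the identification with Kawai's comonads.

| In [K] | Here |
|---|---|
| Separate analyses of three comonads, using Kock–Zöberlein theory and three lemmas on composite comonads | One argument for all three (Propositions 4 and 5) |
| Three combinatorial lemmas, then calculations with triply nested finite sets for the distributive law | Evaluation of lattice expressions (Lemma 6) |
| Separate constructions to strengthen a presentation, to present a coalgebra and to make a cover finitary | One construction: close a basis under finite joins |

Sections 3 and 4 prove the first equivalence in each row. Section 5 proves the others.

**Conventions.** We work in CZF. "Finite" means finitely enumerable, and $\mathrm{Fin}\,S$ is the set of finite subsets of $S$. We make only finitely many choices at a time, along an enumeration. Semilattices and lattices include the relevant constants $0$ and $1$.

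Domains may be proper classes, so assertions about all domains are schemata. Joins are always indexed by sets, and every quasi-inverse is given by an explicit construction.

For $r\subseteq S\times S'$, put $r^-b=\{a: a\,r\,b\}$ and $r^-K=\bigcup_{b\in K}r^-b$. The composite $s\circ r$ means first $r$, then $s$. We write $h[K]$ for an image and ${\downarrow}K$ for a downward closure.

## 2. Domains

This section is standard. See [AJ, §2.2.6], and [dJE] for a predicative treatment.

Write $y\ll x$ if every directed set with join above $x$ has a member above $y$. A *domain* is a partially ordered class $X$ with directed joins and a given *basis*. This is a set $G\subseteq X$ such that, for each $x$,
$${\Downarrow}x=\{a\in G:a\ll x\}$$
is a directed set with join $x$. A map is *continuous* if it preserves directed joins. This defines the category $\mathsf{Dom}$. With the powerset axiom, domains are just the usual continuous dcpos.

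Binary joins and meets, when they exist, are continuous in each variable. For meets, note that $a\ll x\wedge\bigvee_i y_i$ implies $a\le x\wedge y_i$ for some $i$.

A *continuous lattice* is a domain with finite joins. It has all joins, as directed joins of finite ones. It also has finite meets:
$$1=\bigvee G,\qquad x\wedge y=\bigvee({\Downarrow}x\cap{\Downarrow}y).\tag{1}$$
Since meets are continuous, it is a frame exactly when it is a distributive lattice.

An *ideal* of a poset $S$ is a directed down-set, and $\mathrm{Idl}\,S$ is the class of ideals. A *proximity poset* is a poset $S$ with a relation ${\prec}={\prec}\circ{\prec}$ such that
$$a\mapsto\langle a\rangle=\{b:b\prec a\}$$
is a monotone map $S\to\mathrm{Idl}\,S$. A morphism $S\to S'$ of $\mathsf{PxPos}$ is an *approximable relation*. This is a relation $r\subseteq S\times S'$ such that $b\mapsto r^-b$ is a monotone map $S'\to\mathrm{Idl}\,S$ and $r\circ{\prec}=r={\prec'}\circ r$. The identity of $S$ is $\prec$.

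Put $K^\circ=\bigcup_{a\in K}\langle a\rangle$. Let $RS$ be the class of *rounded* ideals, those with $I^\circ=I$, ordered by inclusion. Taking $\prec$ to be $\le$ gives $RS=\mathrm{Idl}\,S$.

**Lemma 1.** *With $(Rr)(I)=r^-I$, the functor $R:\mathsf{PxPos}^{op}\to\mathsf{Dom}$ is an equivalence. A domain with basis $G$ is isomorphic to $R(G,\le,\ll)$.*

*Proof.* Directed joins in $RS$ are unions. Each $I$ is the directed union of the $\langle a\rangle$ with $a\in I$, and these are way below $I$. So $J\ll I$ is equivalent to the bounded formula $\exists a\in I\,(J\subseteq\langle a\rangle)$, and the $\langle a\rangle$ form a basis.

An approximable relation amounts to a monotone map $\varphi:S'\to RS$ with $\varphi(b)=\bigcup_{c\prec' b}\varphi(c)$. Such maps correspond to continuous maps $f:RS'\to RS$ through $\varphi(b)=f\langle b\rangle$ and $f(I)=\bigcup_{b\in I}\varphi(b)$.

In a domain, $x$ is the join of the directed set $\bigcup_{b\in{\Downarrow}x}{\Downarrow}b$, so $\ll$ interpolates through $G$. The order on $G$ is a set, since $a\le b$ iff ${\Downarrow}a\subseteq{\Downarrow}b$. Hence $(G,\le,\ll)$ is a proximity poset, and $x\mapsto{\Downarrow}x$ and $I\mapsto\bigvee I$ are inverse isomorphisms. ∎

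## 3. Free algebras on domains

Let $\mathbb V$ be one of three varieties: join-semilattices, meet-semilattices or distributive lattices. "Homomorphism" refers to $\mathbb V$, and $\omega$ ranges over its operations, constants included. A *$\mathbb V$-domain* is a domain whose order makes it a $\mathbb V$-algebra. With continuous homomorphisms, the $\mathbb V$-domains form $\mathsf{ContLat}$, $\mathsf{ContMeet}$ and $\mathsf{ContFrm}$, respectively.

Call a proximity poset $M$ *$\mathbb V$-strong* if it is a $\mathbb V$-algebra and $\langle-\rangle:M\to\mathrm{Idl}\,M$ is a homomorphism for the operations in (a) below.

**Lemma 2.** *Let $M$ be a $\mathbb V$-algebra and $Y$ a $\mathbb V$-domain.*

*(a) $\mathrm{Idl}\,M$ is a $\mathbb V$-domain, with $\omega(I_1,\dots,I_n)={\downarrow}\{\omega(a_1,\dots,a_n):a_i\in I_i\}$.*

*(b) If $h:M\to Y$ is a homomorphism, then $I\mapsto\bigvee h[I]$ is a continuous homomorphism $\mathrm{Idl}\,M\to Y$.*

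*(c) If $M$ is $\mathbb V$-strong, then $RM$ is a subalgebra of $\mathrm{Idl}\,M$. A continuous $g:RM\to Y$ is then a homomorphism iff $a\mapsto g\langle a\rangle$ is one.*

*Proof.* (a) The formula gives the least ideal containing the $I_i$ when $\omega$ is a join, and their intersection when $\omega$ is a meet. For distributivity, use that $a\le b\vee c$ implies $a=(a\wedge b)\vee(a\wedge c)$.

(b) This holds because the operations of $Y$ are continuous in each variable.

(c) By (b), $I\mapsto I^\circ$ is an endomorphism of $\mathrm{Idl}\,M$. So its fixed points form a subalgebra. In the last assertion, "only if" holds by composition. For "if", apply (b) to the formula $g(I)=\bigvee_{a\in I}g\langle a\rangle$. ∎

### Normal forms

For $r\subseteq S\times S'$ and finite sets $A,B$, define
$$A\,r_L\,B\iff\forall a\in A\,\exists b\in B\ (a\,r\,b),\qquad A\,r_U\,B\iff\forall b\in B\,\exists a\in A\ (a\,r\,b).$$
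Both liftings preserve composition: collect the finitely many intermediate witnesses.

For a poset $S$, let $\mathsf LS$ and $\mathsf US$ be the poset reflections of $(\mathrm{Fin}\,S,\le_L)$ and $(\mathrm{Fin}\,S,\le_U)$. With union as the operation, they are the free join-semilattice and the free meet-semilattice on the poset $S$.

The poset $\mathsf{UL}S$ is the free distributive lattice on $S$, in conjunctive normal form. Indeed, its meets are unions, its bottom is $\{\emptyset\}$, and
$$\mathcal U\vee\mathcal V=\{A\cup B:A\in\mathcal U,\ B\in\mathcal V\}.$$
This join distributes over unions. A monotone map $f$ from $S$ to a distributive lattice has the unique homomorphic extension $\mathcal U\mapsto\bigwedge_{A\in\mathcal U}\bigvee f[A]$. The singleton map $\mathsf LS\to\mathsf{UL}S$ preserves finite joins.

Dually, $\mathsf{LU}S$ is the free distributive lattice in disjunctive normal form, and the singleton map $\mathsf US\to\mathsf{LU}S$ preserves finite meets.

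Now let $F$ be one of $\mathsf L,\mathsf U,\mathsf{UL},\mathsf{LU}$, and let $\mathbb V$ be the corresponding variety. Write $Fr$ for $r_L$, $r_U$, $(r_L)_U$ or $(r_U)_L$, respectively. Let $e:S\to FS$ insert the generators. Let $m:FFS\to FS$ be the homomorphism with $me=\mathrm{id}$.

**Lemma 3** (lifting is homomorphic extension). *Suppose $b\mapsto r^-b$ is a monotone map $S'\to\mathrm{Idl}\,S$. Then $q\mapsto(Fr)^-q$ is the unique homomorphism $FS'\to\mathrm{Idl}(FS)$ that sends $e(b)$ to ${\downarrow}e[r^-b]$.*

*Proof.* The set $(r_L)^-B$ is the ideal generated by the singletons of elements of $r^-B$. Also, $A\,r_U\,B$ says that $A\in{\downarrow}e[r^-b]$ for every $b\in B$. Thus
$$(r_L)^-B=\bigvee_{b\in B}{\downarrow}e[r^-b],\qquad (r_U)^-B=\bigwedge_{b\in B}{\downarrow}e[r^-b].$$
This settles $F=\mathsf L$ and $F=\mathsf U$.

For $F=\mathsf{UL}$, let $j:\mathsf LS\to\mathsf{UL}S$ be the singleton map. By Lemma 2(b), $I\mapsto{\downarrow}j[I]$ preserves finite joins. Apply the second formula to $r_L$, and then the first to $r$:
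$$(Fr)^-\mathcal V=\bigwedge_{B\in\mathcal V}{\downarrow}j[(r_L)^-B]=\bigwedge_{B\in\mathcal V}\ \bigvee_{b\in B}{\downarrow}e[r^-b].$$
For $F=\mathsf{LU}$, use the two formulas in the other order, with the meet-preserving singleton map $\mathsf US\to\mathsf{LU}S$. ∎

Take $r={\prec}$. Since $F$ preserves composition, Lemma 3 shows that $(FS,F{\prec})$ is a $\mathbb V$-strong proximity poset, with $\langle e(a)\rangle={\downarrow}e[\langle a\rangle]$. It also shows that $F$ is an endofunctor of $\mathsf{PxPos}$.

**Proposition 4.** *$R(FS)$ is the free $\mathbb V$-domain on $RS$, with unit $\eta(I)={\downarrow}e[I]$. The resulting monad $(T,\eta,\mu)$ on $\mathsf{Dom}$ satisfies*
$$T(Rr)=R(Fr),\qquad\eta\langle a\rangle=\langle e(a)\rangle,\qquad\mu\langle Q\rangle=\langle m(Q)\rangle.$$

*Proof.* By Lemma 2(c), $R(FS)$ is a $\mathbb V$-domain. The map $\eta$ preserves directed unions and sends $\langle a\rangle$ to $\langle e(a)\rangle$, so it lands in $R(FS)$.

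Let $f:RS\to Y$ be a continuous map into a $\mathbb V$-domain. Extend $a\mapsto f\langle a\rangle$ to a homomorphism $h:FS\to Y$. By Lemma 2, $g(J)=\bigvee h[J]$ is a continuous homomorphism on $R(FS)$, and
$$g\eta(I)=\bigvee_{a\in I}f\langle a\rangle=f(I).$$
Any such $g$ is determined by the homomorphism $q\mapsto g\langle q\rangle$. That in turn is determined by its values $g\langle e(a)\rangle=f\langle a\rangle$ on generators. This proves freeness.

By Lemmas 3 and 2(c), $R(Fr)$ is a homomorphism with $R(Fr)\circ\eta=\eta\circ Rr$. So it equals $T(Rr)$. Finally, $Q\mapsto\mu\langle Q\rangle$ and $Q\mapsto\langle m(Q)\rangle$ are homomorphisms that both send the generator $e(q)$ to $\langle q\rangle$. ∎

The next proof is the usual monadicity argument for varieties [M, VI.8]. It is especially short because the order determines the operations.

**Proposition 5.** *The category of $T$-algebras is isomorphic, over $\mathsf{Dom}$, to the category of $\mathbb V$-domains and continuous homomorphisms.*

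*Proof.* Let $\alpha:TX\to X$ be a $T$-algebra. Since $\alpha$ and $\eta$ are monotone and $\alpha\eta=\mathrm{id}$, the domain $X$ has the required finite joins or meets. They are given by $\omega(\vec x)=\alpha\,\omega(\eta\vec x)$. Since $\mu$ and $T\alpha$ are homomorphisms,
$$\alpha\,\omega(\vec u)=\alpha\mu\,\omega(\eta\vec u)=\alpha\,T\alpha\,\omega(\eta\vec u)=\alpha\,\omega(\eta\alpha\vec u)=\omega(\alpha\vec u).$$
So $\alpha$ is a surjection preserving the operations, and $X$ inherits every equation of $TX$, including distributivity in the lattice case. Thus $X$ is a $\mathbb V$-domain, and $\alpha$ is the unique continuous homomorphism with $\alpha\eta=\mathrm{id}$.

Conversely, for a $\mathbb V$-domain $X$, this unique $\alpha$ satisfies $\alpha\mu=\alpha\,T\alpha$. Indeed, both sides are continuous homomorphisms with the same composite with $\eta$.

Let $(X,\alpha)$ and $(Y,\beta)$ be algebras and $f:X\to Y$ a continuous map. If $f$ is a homomorphism, then $f\alpha=\beta\,Tf$ for the same reason. If $f\alpha=\beta\,Tf$, then
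$$f\omega(\vec x)=\beta\,Tf\,\omega(\eta\vec x)=\beta\,\omega(\eta f\vec x)=\omega(f\vec x).\qquad∎$$

## 4. Identification with the powerlocales

For a monotone map $h:S'\to S$ of proximity posets, define $h^\sharp\subseteq S\times S'$ by
$$a\,h^\sharp\,b\iff a\prec h(b).$$
Lemma 1 and Propositions 4 and 5 give the following.

> $(F,e^\sharp,m^\sharp)$ is a comonad on $\mathsf{PxPos}$. Its category of coalgebras is dual to the category of $\mathbb V$-domains.

For $F=\mathsf L$ and $F=\mathsf U$, the map $e$ forms singletons and $m$ forms unions. The resulting comonads $(\mathsf L,\varepsilon^L,\nu^L)$ and $(\mathsf U,\varepsilon^U,\nu^U)$ are $\mathrm{P_L}$ and $\mathrm{P_U}$ by definition.

The double powerlocale is defined in [K] through a distributive law. We check that this definition gives $(\mathsf{UL},e^\sharp,m^\sharp)$. Following [V3], put
$$\emptyset^*=\{\emptyset\},\qquad(\mathcal V\cup\{A\})^*=\{B\cup C: B\in\mathcal V^*,\ C\in\mathrm{Fin}\,A\text{ inhabited}\}.$$
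For any map $f$ into a distributive lattice, $\bigwedge f[A]$ is the meet of the $\bigvee f[C]$ over the inhabited $C\in\mathrm{Fin}\,A$. Induction on $\mathcal V$ therefore gives
$$\bigvee_{A\in\mathcal V}\bigwedge f[A]=\bigwedge_{B\in\mathcal V^*}\bigvee f[B].\tag{2}$$

With $f=e$, this says that $(-)^*:\mathsf{LU}S\to\mathsf{UL}S$ is the isomorphism of free distributive lattices that fixes the generators. Lemma 3 characterises $(r_U)_L$ and $(r_L)_U$ by the same property, so this isomorphism carries one to the other. Hence
$$\sigma=((-)^*)^\sharp:\mathsf{UL}\to\mathsf{LU}$$
is a natural isomorphism in $\mathsf{PxPos}$.

Kawai's $\mathrm{P_UP_L}$ is the functor $\mathsf{UL}$ with counit and comultiplication
$$\varepsilon=\varepsilon^U\circ\mathsf U\varepsilon^L,\qquad\nu=\mathsf U\sigma_{\mathsf L}\circ\nu^U_{\mathsf{LL}}\circ\mathsf U\nu^L.$$

For a word $W$ in $\mathsf L$ and $\mathsf U$, an element of $WS$ is a lattice expression over $S$. Define its *value* $v_W:WS\to\mathsf{UL}S$ by
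$$v_\emptyset=e,\qquad v_{\mathsf LW}(A)=\bigvee v_W[A],\qquad v_{\mathsf UW}(A)=\bigwedge v_W[A].$$
Then $v_{\mathsf{UL}}=\mathrm{id}$ and $v_{\mathsf{ULUL}}=m$. A *structure morphism* is one of the form $W_1\theta_{W_2S}$, where $W_1,W_2$ are words and $\theta$ is one of $\varepsilon^L,\varepsilon^U,\nu^L,\nu^U,\sigma$.

**Lemma 6.** *Every composite of structure morphisms from $\mathsf{UL}S$ to $WS$ equals $v_W^\sharp$.*

*Proof.* Every structure morphism is $h^\sharp$ for a value-preserving map $h$. This is clear for singletons and unions, and it holds for $(-)^*$ by (2). It persists under $\mathsf L$ and $\mathsf U$, because both liftings send $h^\sharp$ to $(A\mapsto h[A])^\sharp$.

Now induct on the length of the composite. The empty composite is $v_{\mathsf{UL}}^\sharp$. Suppose the morphism $v_W^\sharp$ is followed by a structure morphism $h^\sharp:WS\to W'S$. Since ${\prec}\circ v_W^\sharp=v_W^\sharp$, we get
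$$h^\sharp\circ v_W^\sharp=(v_Wh)^\sharp=v_{W'}^\sharp.\qquad∎$$

Each of the four axioms for a distributive law [B] equates two such composites out of $\mathsf{UL}S$. So $\sigma$ is a distributive law. Lemma 6 also gives $\varepsilon=e^\sharp$ and $\nu=m^\sharp$. **This proves (C) and the first equivalences in (A) and (B).**

## 5. The presentations

For each kind of presentation we check three things:

1. An object presents a continuous lattice, which in row (A) is a frame.
2. Morphisms correspond bijectively and contravariantly to join-preserving maps, and in row (A) to frame homomorphisms.
3. Every continuous lattice or continuous frame $X$ has such a presentation.

For the third point we always use a basis $G$ of $X$ that is closed under finite joins. The finite joins of elements of any basis form such a basis, because $\bigvee A\ll x$ iff $A\subseteq{\Downarrow}x$ for finite sets $A$ of basic elements. For $A\in\mathrm{Fin}\,G$, the element $\bigvee A$ is the directed join of the $\bigvee C$ with $C\ll_LA$, and these are way below it. Hence
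$$a\ll\bigvee A\iff\exists C\in\mathrm{Fin}\,G\ \Big(a\le\bigvee C\text{ and }C\ll_LA\Big).\tag{3}$$

### 5.1 Strong proximity join-semilattices

An approximable relation $r$ between proximity posets with finite joins is *join-approximable* if
$$a\,r\,0\Rightarrow a=0,\qquad a\,r\,(b\vee c)\Rightarrow\exists b',c'\ (a\le b'\vee c',\ b'\,r\,b,\ c'\,r\,c).$$
A proximity poset with finite joins is *strong* if $\prec$ is join-approximable. These objects and morphisms form $\mathsf{SPxJLat}$.

By Lemma 2(a), the two conditions say that $b\mapsto r^-b$ preserves finite joins. So "strong" means $\mathbb V$-strong for join-semilattices. By Lemma 2(c), $RS$ is then a continuous lattice, and $r$ is join-approximable iff $Rr$ preserves joins. The presentation $(G,\le,\ll)$ of $X$ is strong by (3). Lemma 1 now gives $\mathsf{SPxJLat}\simeq\mathsf{ContLat}^{op}$.

The objects of $\mathsf{LSPxJLat}$ are the *localized* ones, which satisfy
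$$a\prec b\le c\vee d\ \Rightarrow\ \exists a_1\in\langle b\rangle\cap\langle c\rangle\ \exists a_2\in\langle b\rangle\cap\langle d\rangle\ (a\prec a_1\vee a_2).$$
Its morphisms are the join-approximable relations satisfying the *Lawson conditions*
$$
\begin{gathered}
a\prec a'\Rightarrow\exists b\ (a\,r\,b),\\
a\prec a',\ a'\,r\,b,\ a'\,r\,c\ \Rightarrow\ \exists d\ (d\prec'b,\ d\prec'c,\ a\,r\,d).
\end{gathered}\tag{4}
$$

Since $S$ has finite joins, $S$ and $I\cap J$ are ideals for $I,J\in RS$. The finite meets of $RS$ are therefore
$$1=S^\circ,\qquad I\wedge J=(I\cap J)^\circ.\tag{5}$$
Put $f=Rr$. As $r^-K=r^-(K^\circ)$, the conditions (4) say exactly that
$$1\le f(1),\qquad f\langle b\rangle\wedge f\langle c\rangle\le f(\langle b\rangle\wedge\langle c\rangle).$$
By continuity, this means that $f$ preserves finite meets.

By (5) and the identity $\langle a_1\vee a_2\rangle=\langle a_1\rangle\vee\langle a_2\rangle$, being localized says that
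$$b\le c\vee d\ \Rightarrow\ \langle b\rangle\le(\langle b\rangle\wedge\langle c\rangle)\vee(\langle b\rangle\wedge\langle d\rangle).$$
This holds if $RS$ is distributive. Conversely, it implies distributivity, because $I\wedge(J\vee K)$ is the union of the $\langle b\rangle$ with $b\in I$ and $b\le c\vee d$ for some $c\in J$, $d\in K$. Hence $\mathsf{LSPxJLat}\simeq\mathsf{ContFrm}^{op}$.

Combined with Section 4, this also shows that a strong proximity join-semilattice is localized iff it carries a double powerlocale coalgebra structure, necessarily unique.

### 5.2 Strong continuous finitary covers

Extend any relation $r\subseteq S\times\mathrm{Fin}\,S'$ to finite sets on the left: $A\,r\,B$ means that $a\,r\,B$ for all $a\in A$.

A *finitary cover* is a relation ${\blacktriangleleft}\subseteq S\times\mathrm{Fin}\,S$ closed under reflexivity, weakening and cut. Equivalently, its extension is a preorder containing inclusion. A *strong continuous finitary cover* also has an idempotent relation $\sqsubset$ on $S$ such that
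$$\exists b\ (a\sqsubset b\blacktriangleleft A)\iff\exists C\ (a\blacktriangleleft C\sqsubset_LA).\tag{6}$$
Write $a\prec A$ for either side. The cover is *localized* if
$$b\sqsubset a\blacktriangleleft A\ \Rightarrow\ \exists E\ (b\blacktriangleleft E,\ E\sqsubset_L\{a\},\ E\sqsubset_LA).\tag{7}$$

**Objects.** Let $\hat S$ be the poset reflection of $(\mathrm{Fin}\,S,\blacktriangleleft)$. Its finite joins are unions. By (6), the idempotent relations $\blacktriangleleft$ and $\sqsubset_L$ on $\mathrm{Fin}\,S$ commute, with composite $\prec$. So $\prec$ is idempotent and absorbs $\blacktriangleleft$ on both sides.

Moreover, $\langle A\rangle$ is the ideal generated by the $\{c\}$ with $c\sqsubset a$ for some $a\in A$. Thus $\langle-\rangle$ preserves finite joins, and $\hat S$ is a strong proximity join-semilattice. For any ideal $K$, it follows that
$$K^\circ\text{ is generated by the }\{a\}\text{ with }a\sqsubset a'\text{ for some }\{a'\}\in K.\tag{8}$$

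Suppose the cover is localized, and let $I,J,K\in R\hat S$. By (5), (8) and interpolation, $I\wedge(J\vee K)$ is generated by singletons $\{c\}$ with
$$c\sqsubset b\sqsubset a\blacktriangleleft C\cup D,\qquad\{a\}\in I,\quad C\in J,\quad D\in K.$$
Take $E$ from (7) with $A=C\cup D$. Then $c\prec E$, and for each $x\in E$ the singleton $\{x\}$ lies in $I\cap J$ or in $I\cap K$. Hence
$$\{c\}\in\langle E\rangle=\bigvee_{x\in E}\langle\{x\}\rangle\subseteq(I\wedge J)\vee(I\wedge K).$$
So $R\hat S$ is a frame.

**Morphisms.** *Cut composition* is defined by $a\,(s\cdot r)\,C\iff\exists B\,(a\,r\,B\,s\,C)$. An *approximable map* is a relation $r\subseteq S\times\mathrm{Fin}\,S'$ with $r\cdot{\prec}=r={\prec'}\cdot r$.

Such relations are upward closed on the right. Taking unions of witnesses therefore shows that extension turns cut composition into ordinary composition. An ideal of $\hat S$ contains $A$ iff it contains $\{a\}$ for all $a\in A$. So extension is a bijection from approximable maps to approximable relations $\hat S\to\hat S'$.

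The morphisms of $\mathsf{SContFCov}$ are the approximable maps satisfying
$$a\,r\,B\ \Rightarrow\ \exists A\ \big(a\blacktriangleleft A\text{ and }\forall a'\in A\ \exists b\in B\ (a'\,r\,\{b\})\big).$$
For the extension, this says $r^-B=\bigvee_{b\in B}r^-\{b\}$, which is join-approximability.

The morphisms of $\mathsf{LSContFCov}$, the category of localized covers, must also satisfy (4) with the premise $a\prec a'$ replaced by $a\sqsubset a'$. Here $a,a'$ range over $S$, and $b,c,d$ over $\mathrm{Fin}\,S'$. By (8), this tests the two inclusions expressed by (4) on generators. So it is equivalent to (4) for the extension.

**Presenting $X$.** On $G$, let $a\blacktriangleleft A$ mean $a\le\bigvee A$, and let $\sqsubset$ be $\ll$. By (3), both sides of (6) say $a\ll\bigvee A$. So this is a strong continuous finitary cover, and $\bigvee$ identifies $\hat G$ with $(G,\le,\ll)$.

If $X$ is a frame and $a\le\bigvee A$, then (1) gives
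$$a=\bigvee_{x\in A}(a\wedge x)=\bigvee\bigcup_{x\in A}({\Downarrow}a\cap{\Downarrow}x).$$
Any $b\ll a$ lies below a finite subjoin, which proves (7). Hence $\mathsf{SContFCov}\simeq\mathsf{ContLat}^{op}$ and $\mathsf{LSContFCov}\simeq\mathsf{ContFrm}^{op}$.

### 5.3 Formal topologies

This last correspondence is standard [N, CMS]. We include its proof for completeness.

A *basic cover* on $S$ is a closure operator $\mathcal A$ on subsets of $S$. One writes $a\lhd U$ for $a\in\mathcal AU$. Its fixed points form the class $\mathrm{Sat}\,S$, with joins $\mathcal A(\bigcup_iU_i)$ and binary meets $U\cap V$. The cover is *continuous* if it comes with a relation $\mathsf{wb}$ on $S$ such that
$$a\lhd\mathsf{wb}^-a,\qquad b\;\mathsf{wb}\;a\lhd U\Rightarrow\exists A\in\mathrm{Fin}\,U\ (b\lhd A).$$

A *formal topology* is a basic cover with a preorder $\le$ such that $a\le b$ implies $a\lhd\{b\}$, and $\mathcal AU\cap\mathcal AV\subseteq\mathcal A({\downarrow}U\cap{\downarrow}V)$. These two conditions give
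$$\mathcal AU\cap\mathcal AV=\mathcal A({\downarrow}U\cap{\downarrow}V).\tag{9}$$
It is *locally compact* if the cover is continuous.

**Objects.** In a continuous cover, each $U\in\mathrm{Sat}\,S$ is the directed join of the $\mathcal AC$ with $C\in\mathrm{Fin}(\mathsf{wb}^-U)$. These are way below $U$ by the second axiom. So for finite $A$, we have $\mathcal AA\ll U$ iff $A\subseteq\mathcal AC$ for some such $C$. Thus $\mathrm{Sat}\,S$ is a continuous lattice with basis $\{\mathcal AA:A\in\mathrm{Fin}\,S\}$. For a formal topology it is a frame by (9), since ${\downarrow}U\cap{\downarrow}(-)$ preserves unions.

**Morphisms.** A morphism of $\mathsf{ContBCov}$ is a relation $r\subseteq S\times S'$ with
$$\mathcal A(r^-b)=r^-b,\qquad r^-(\mathcal A'V)\subseteq\mathcal A(r^-V).$$
Composition is given by $(s*r)^-c=\mathcal A(r^-s^-c)$.

Such an $r$ defines a join-preserving map $f:\mathrm{Sat}\,S'\to\mathrm{Sat}\,S$ by $f(\mathcal A'V)=\mathcal A(r^-V)$. This is well defined by the second condition. The first condition recovers $r$ as $r^-b=f(\mathcal A'\{b\})$. Every join-preserving $f$ arises from this formula, and composition is respected.

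A morphism of $\mathsf{LKFTop}$ must also satisfy
$$S\subseteq\mathcal A(r^-S'),\qquad{\downarrow}r^-b\cap{\downarrow}r^-c\subseteq\mathcal A\big(r^-({\downarrow}b\cap{\downarrow}c)\big).$$
By (9), this says that $f$ preserves the top and the binary meets of the generators $\mathcal A'\{b\}$. By frame distributivity, it then preserves all finite meets.

**Presenting $X$.** On $G$, let $a\lhd U$ mean $a\le\bigvee U$, and let $\mathsf{wb}$ be $\ll$. This is a continuous basic cover, and $\bigvee:\mathrm{Sat}\,G\to X$ is an isomorphism. If $X$ is a frame, then (1) gives
$$\bigvee U\wedge\bigvee V=\bigvee_{u\in U,\,v\in V}(u\wedge v)=\bigvee({\downarrow}U\cap{\downarrow}V),$$
with down-sets taken in $G$. So the order of $G$ makes it a formal topology.

Hence $\mathsf{ContBCov}\simeq\mathsf{ContLat}^{op}$ and $\mathsf{LKFTop}\simeq\mathsf{ContFrm}^{op}$. This completes the proof of the theorem. ∎
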